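# Horn inequalities for equivariant quantum Littlewood–Richardson polynomials and their monomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Richmond and Yong showed that Horn's inequalities decide whether an equivariant Littlewood–Richardson polynomial is nonzero. We extend their theorem, with its saturation and eigenvalue statements, to equivariant quantum cohomology. We then determine exactly which monomials in the simple roots occur in each of these polynomials. We also prove that the equivariant quantum structure constants of every flag variety $G/P$ have saturated Newton polytopes. In quantum degree zero this was conjectured by Robichaux, Yadav and Yong.

## 1. Introduction

### 1.1. Previous results

By Klyachko [Kl] and Knutson–Tao [KT], Horn's inequalities govern both the nonvanishing of Littlewood–Richardson coefficients and the eigenvalues of Hermitian matrices with $A+B=C$. Belkale [B2] extended this to the quantum cohomology of Grassmannians, with products of unitary matrices in place of sums. Anderson, Richmond and Yong [ARY] extended it to equivariant cohomology, with Friedland's problem $A+B\ge C$ [Fr, Fu]. They proposed a combined quantum-equivariant extension and left it open [ARY, §1.4].

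Since then, Adve, Robichaux and Yong [AdRY] have shown that equivariant nonvanishing on Grassmannians is decidable in polynomial time. Chen, Fan, Xiong and Yao [CFXY] extended [ARY] to coefficients with two sets of equivariant parameters. They also conjectured a reduction of equivariant to ordinary nonvanishing on flag manifolds, which is treated in type A in [Z, Appendix B]. These results concern quantum degree zero, and the vanishing of the whole polynomial.

The structure constants are polynomials in the simple roots with nonnegative coefficients [G, M], so one can ask which monomials occur. Robichaux, Yadav and Yong conjectured that every lattice point of the Newton polytope does, for Grassmannians [RYY1, Conjecture 6.11] and for general flag varieties [RYY2, Conjecture 2.17]. Phan [P] recently proved this for projective space. There he also found the polytope and refined saturation to the level of supports. I know of no earlier description of the support for general Grassmannians.

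### 1.2. Notation

Fix $r,k\ge1$. Put $n=r+k$ and $X=\mathrm{Gr}(r,n)$, and let $\Lambda$ be the $r\times k$ rectangle. For positive integers $I=(i_1<\dots<i_m)$ put $\tau(I)=(i_m-m,\dots,i_1-1)$. The *sequence* of a partition $\nu=(\nu_1,\dots,\nu_r)$ is $v_i=\nu_{r+1-i}+i$, so that $\nu=\tau(v)$.

Let $\mathcal A_{r,k}$ be the set of such partitions with $\nu_1-\nu_r\le k$, that is, $v_r<v_1+n$. To $\nu\in\mathcal A_{r,k}$ we attach

* the $01$-word $w$ of length $n$ whose ones are in the positions congruent to $v_1,\dots,v_r$ modulo $n$, and
* the degree $d=\sum_i\lfloor (v_i-1)/n\rfloor$.

This is a bijection onto the pairs consisting of a word with $r$ ones and an integer $d\ge0$. We write $\nu=(w,d)$ and $\bar\nu=(w,0)$. We have $d=0$ exactly when $\nu\subseteq\Lambda$. In that case $w$ is the boundary path of $\nu$ from the southwest corner of $\Lambda$, with $0$ meaning east and $1$ meaning north.

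For $\lambda\subseteq\Lambda$ with sequence $l$, the Schubert variety $X_\lambda$ consists of the subspaces having a basis whose $i$th vector vanishes in all coordinates before $l_i$. Let $\sigma_\lambda$ be its equivariant class for the diagonal torus $T$. In equivariant quantum cohomology write
$$\sigma_\lambda*\sigma_\mu=\sum_{\nu=(w,d)\in\mathcal A_{r,k}}C_{\lambda\mu}^{\nu}\;q^d\sigma_{\bar\nu}.$$
Then $C_{\lambda\mu}^\nu$ is a homogeneous polynomial in $\beta_m=t_m-t_{m+1}$, $1\le m<n$, of degree
$$p=|\lambda|+|\mu|-|\nu|.$$
For $\nu\subseteq\Lambda$ it is the polynomial studied in [ARY].

A *Horn datum* $(I,J,K,e)$ consists of subsets $I,J,K\subseteq[r]$ of a common size $m$ and an integer $e\geq 0$, such that $q^e\sigma_{\tau(K)}$ occurs in $\sigma_{\tau(I)}*\sigma_{\tau(J)}$ in the non-equivariant ring $QH^*\mathrm{Gr}(m,r)$. We include the trivial data $m=0$ and $m=r$, with $e=0$. We write $\lambda_I=\sum_{i\in I}\lambda_i$.

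The universal cover of the unitary group is
$$\widetilde{\mathrm U}(r)=\{(A,\vartheta)\in \mathrm U(r)\times\mathbb R:\det A=e^{2\pi i\vartheta}\}.$$
The *spectrum* of $(A,\vartheta)$ is the unique vector $\alpha_1\ge\dots\ge\alpha_r\ge\alpha_1-1$ with sum $\vartheta$ such that $A$ has eigenvalues $e^{2\pi i\alpha_j}$. For Hermitian $H$ put $\operatorname{Exp}H=(e^{2\pi iH},\operatorname{tr}H)$. For $A,C\in\widetilde{\mathrm U}(r)$, write $A\ge C$ if $C^{-1}A$ is a product of elements $\operatorname{Exp}H$ with $H$ positive semidefinite.

### 1.3. New results

**Theorem A.** *Let $\lambda,\mu\subseteq\Lambda$ and $\nu\in\mathcal A_{r,k}$. Then $C_{\lambda\mu}^\nu=0$ unless $\lambda,\mu\subseteq\nu$. If $\lambda,\mu\subseteq\nu$, the following are equivalent.*

1. *$C_{\lambda\mu}^\nu\ne0$.*
2. *$\lambda_I+\mu_J+ek\ge\nu_K$ for every Horn datum.*
3. *There are $A,B,C\in\widetilde{\mathrm U}(r)$ with spectra $\lambda/k,\mu/k,\nu/k$ and $AB\ge C$.*

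*Hence, for every $N\ge1$, $C_{\lambda\mu}^\nu\neq0$ on $\mathrm{Gr}(r,r+k)$ if and only if $C_{N\lambda,N\mu}^{N\nu}\ne0$ on $\mathrm{Gr}(r,r+Nk)$.*

The case $p=0$ is Belkale's theorem, which we use. For large $k$ the inequalities with $e>0$ hold automatically, and we recover the criterion of [ARY].

To describe the monomials, we add to $p$ the worst violation of these inequalities:
$$h(\lambda,\mu,\nu)=p+\max_{(I,J,K,e)}\bigl(\nu_K-\lambda_I-\mu_J-ek\bigr).\tag{1}$$

Assume $\lambda,\mu\subseteq\nu$, and put $\kappa=\nu\cap\Lambda$. A *window* is an interval $W=(s,t]=\{s+1,\dots,t\}\subseteq[n]$. Steps $s+1,\dots,t$ of the boundary path of $\kappa$ span a rectangle $\Lambda^W$, of size $r^W\times k^W$. Put $\lambda^W=\lambda\cap\Lambda^W$ and $\mu^W=\mu\cap\Lambda^W$. If $d=0$, put likewise $\nu^W=\nu\cap\Lambda^W$. In general put $\nu^W=\mathsf L^s\mathsf R^{n-t}\nu$, where $\mathsf L$ and $\mathsf R$ act on pairs $(w,d)$ as follows.

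* $\mathsf L$ deletes the first letter. If that letter is $1$ and $d>0$, it also changes the last $0$ to $1$ and lowers $d$ by one.
* $\mathsf R$ deletes the last letter. If that letter is $0$ and $d>0$, it also changes the first $1$ to $0$ and lowers $d$ by one.

Whenever the word becomes constant, reset $d$ to $0$. The word of $\nu^W$ has $r^W$ ones and $k^W$ zeros (see Lemma 4). Let $h^W=h(\lambda^W,\mu^W,\nu^W)$, computed with $r^W,k^W$ in place of $r,k$. Set $h^W=0$ if $r^Wk^W=0$.

**Theorem B.** *Let $\lambda,\mu\subseteq\Lambda\cap\nu$ and $a\in\mathbb Z_{\ge0}^{n-1}$. The monomial $\beta^a$ occurs in $C_{\lambda\mu}^\nu$ if and only if $|a|=p$ and*
$$\sum_{s<m<t}a_m\ \ge\ h^{(s,t]}\qquad\text{for all }0\le s<t\le n.$$

**Corollary C.** *Let $\lambda,\mu,\nu\subseteq\Lambda$ and $N\ge1$. Let $\psi(m)$ be the number of ones plus $N$ times the number of zeros among the first $m$ letters of the word of $\nu$. Then*
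$$\prod_m\beta_m^{a_m}\text{ occurs in }C_{\lambda\mu}^\nu\iff\prod_m\beta_{\psi(m)}^{Na_m}\text{ occurs in }C_{N\lambda,N\mu}^{N\nu}.$$
*Whether a given monomial occurs in $C_{\lambda\mu}^\nu$ can be decided in time polynomial in $n$.*

**Theorem D.** *For any flag variety $G/P$, every nonzero structure constant of equivariant quantum cohomology, written in the simple roots, has M-convex support. That is, its exponent vectors are the lattice points of an integral generalized permutohedron. In particular its Newton polytope is saturated.*

**Examples.** On $\mathrm{Gr}(2,5)$ take $\lambda=(3,1)$, $\mu=(2,2)$, $\nu=(3,3)$. The window $(1,5]$ carries the triple $((2),(1,1),(2,2))$. This triple has degree $0$ but violates a Horn inequality by $1$, so $a_2+a_3+a_4\ge1$. Indeed $C_{\lambda\mu}^\nu=(t_1-t_5)(t_2-t_5)$ contains every quadratic monomial except $\beta_1^2$.

On $\mathrm{Gr}(2,4)$ take $\lambda=\mu=(2,1)$ and $\nu=(3,1)$, so that $w=1100$ and $d=1$. The windows $(0,2]$ and $(2,4]$ both carry $((1),(1),(1))$, so $a_1,a_3\ge1$. Indeed the coefficient of $q\sigma_\emptyset$ in $\sigma_{21}*\sigma_{21}$ is $\beta_1\beta_3$.

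**Plan.** The support of the equivariant class of a variety is determined by the codimensions of certain projections (§2). A nonzero structure constant is a multiple of the class of one irreducible variety $D$ (§3). For Grassmannians, the projections of $D$ are products of varieties of the same kind, one for each window (§4). Their codimensions are given by $h$ (§5). Section 6 assembles these facts.

Varieties are complex, reduced and irreducible.

## 2. The support of an equivariant class

Write $a(S)=\sum_{i\in S}a_i$. We use the following theorem [CCLMZ, Theorem A]. Let $V\subseteq\prod_{i\in\Delta}\mathbb P^{m_i}$ be a closed subvariety, with all $m_i\ge\operatorname{codim}V$. A monomial in the hyperplane classes, with exponent vector $a$, occurs in $[V]$ if and only if $|a|=\operatorname{codim}V$ and, for every $S\subseteq\Delta$, $a(S)$ is at least the codimension of the projection of $V$ to $\prod_{i\in S}\mathbb P^{m_i}$. The same paper shows that these exponent vectors form an M-convex set.

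The next lemma uses a variant of the standardization of [CCMM, CCC].

**Lemma 1.** *Let $\beta_i$, $i\in\Delta$, be linearly independent characters of a torus $T$. Let $T$ act on $\mathbb C^N$ with weights that are nonempty sums of the $\beta_i$, repetitions allowed. Let $D\subseteq\mathbb C^N$ be a closed $T$-stable subvariety. For $S\subseteq\Delta$, let $\pi_S$ be the projection onto the coordinates whose weights involve only the $\beta_i$ with $i\in S$. Put $c(S)=\operatorname{codim}\overline{\pi_S(D)}$.*

*Then $\beta^a$ occurs in $[D]_T$ if and only if $|a|=c(\Delta)$ and $a(S)\ge c(S)$ for all $S$. This support is M-convex.*

*Proof.* If the $j$th weight is $\beta_{i_1}+\dots+\beta_{i_l}$, introduce new coordinates $y_{js},y'_{js}$ of weight $\beta_{i_s}$, for $1\le s\le l$. Put
$$\varphi_j=\prod_s y_{js}+\prod_s y'_{js}.$$
Add $N+1$ unused coordinates of each weight $\beta_i$. We obtain an equivariant map $\varphi:\prod_i\mathbb C^{m_i+1}\to\mathbb C^N$. It is flat and surjective. Its fibres are reduced and irreducible, because $\varphi_j$ minus any constant is an irreducible polynomial.

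Hence $\widetilde D=\varphi^{-1}(D)$ is a variety, and $[\widetilde D]_T=[D]_T$. It is the multicone over a subvariety of $\prod\mathbb P^{m_i}$ whose class is $[D]_T$, with the $\beta_i$ read as hyperplane classes.

The map $\pi_S\varphi$ factors through a flat map $\varphi_S$ on $\prod_{i\in S}\mathbb C^{m_i+1}$. The projection of $\widetilde D$ to this product lies in $\varphi_S^{-1}(\pi_SD)$. It contains every point of that set with all coordinates nonzero, since the remaining coordinates can then give the remaining $\varphi_j$ arbitrary values. Such points are dense in each fibre of $\varphi_S$. So the projection has codimension $c(S)$, and the quoted theorem applies. ∎

## 3. Structure constants as classes of irreducible varieties

In this section $G$ is any connected reductive group and $X=G/P$. Let $B=TU$ and $B^-$ be opposite Borel subgroups, with the roots of $U$ positive. Moving Schubert varieties by a unipotent group is the idea behind the positivity proofs of [G, A, M]. We keep track of irreducibility as well.

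Let $M$ be a projective $T$-variety with an equivariant map $\mathrm{ev}:M\to X^2$, and let $Y$ be its image. Let $\Omega\subseteq X^2$ be a product of two $B^-$-stable Schubert varieties. Put
$$C=\int_M \mathrm{ev}^*[\Omega]_T,\qquad p=\operatorname{codim}\Omega-\dim M,$$
$$\widehat D=\{g\in G^2:Y\cap g\Omega\neq\emptyset\},\qquad D=\widehat D\cap U^2,\qquad\delta=\operatorname{codim}_{G^2}\widehat D.$$
The torus acts on $G^2$ by simultaneous conjugation.

**Proposition 2.**

*(a) $\widehat D$ is closed and irreducible, and $\delta\ge p$. The set $D$ is either empty or irreducible of codimension $\delta$ in $U^2$.*

*(b) If $D\ne\emptyset$ and $\delta=p$, then $C$ is a positive integer multiple of $[D]_T$, and is nonzero. Otherwise $C=0$.*

*(c) If $Y'\subseteq Y$ is dense and constructible, then $\{g:Y'\cap g\Omega\ne\emptyset\}$ is dense in $\widehat D$, and its intersection with $U^2$ is dense in $D$.*

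*Proof.* Define the $T$-equivariant map $\chi:G^2\times M\to X^2$ by $\chi(g,f)=g^{-1}\mathrm{ev}(f)$. The map $(g,f)\mapsto(f,\chi(g,f))$ is a locally trivial bundle over $M\times X^2$ with fibre $P\times P$. So $\chi$ is flat, and $\widehat Z=\chi^{-1}(\Omega)$ is a variety of dimension $\dim G^2-p$ that surjects onto $M$. Its projection to $G^2$ is proper with image $\widehat D$.

Both $\widehat Z$ and $\widehat D$ are stable under right multiplication by $(B^-)^2$. Over the open set $U^2\times(B^-)^2\subseteq G^2$ they therefore equal $Z\times(B^-)^2$ and $D\times(B^-)^2$, where $Z=\widehat Z\cap(U^2\times M)$. This proves (a). It also shows that $Z$, if nonempty, is a variety of dimension $\dim U^2-p$ that dominates $M$. Thus the points lying over $Y'$ are dense in $\widehat Z$ and in $Z$, which proves (c).

By flatness and the product decomposition, $\chi^*[\Omega]_T\cap[U^2\times M]_T=[Z]_T$. Push this forward to $U^2$ and restrict to the identity. The exponential map identifies $U^2$ with a representation of $T$, so this restriction is an isomorphism $H_T^*(U^2)\cong H_T^*(\mathrm{pt})$. Thus $C$ is the pushforward of $[Z]_T$.

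The pushforward is $\deg(Z/D)\,[D]_T$ if $Z\neq\emptyset$ and $\dim Z=\dim D$, and is zero otherwise. Finally, $[D]_T\ne0$ because, by the proof of Lemma 1, it is the class of a nonempty multiprojective variety. ∎

The space $\overline M_{0,3}(X,d)$ is a projective variety [KP]. By equivariance, $\mathrm{ev}_3$ is a Zariski locally trivial fibration. Hence $M=\mathrm{ev}_3^{-1}(X')$ is a variety for every $B$-stable Schubert variety $X'$. With $\mathrm{ev}=(\mathrm{ev}_1,\mathrm{ev}_2)$, the integrals $C$ are by definition the equivariant quantum structure constants [M].

**Proof of Theorem D.** The weights of $U^2$ are positive roots. Apply Proposition 2(b) and Lemma 1. ∎

## 4. Projections in the Grassmannian case

Return to $X=\mathrm{Gr}(r,n)$ and $G=GL_n$, with $U$ upper unitriangular. For $\rho\subseteq\Lambda$, let $X^\rho_\circ$ be the $U$-orbit of the coordinate subspace indexed by the sequence of $\rho$. Let $X^\rho$ be its closure.

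For $\nu=(w,d)$ take
$$M=\mathrm{ev}_3^{-1}(X^{\bar\nu})\subseteq\overline M_{0,3}(X,d),\qquad \Omega=X_\lambda\times X_\mu.$$
Then $\dim M=|\bar\nu|+nd=|\nu|$, so the two meanings of $p$ agree. We write $Y_\nu$, $D(\lambda,\mu,\nu)$, $\delta(\lambda,\mu,\nu)$ and so on. The marked points on $\mathbb P^1$ are $0,1,\infty$.

Extend the standard basis $\epsilon_1,\dots,\epsilon_n$ to a basis of $\mathbb C[z]^n$ by $\epsilon_{j+n}=z\epsilon_j$, and put $E_j=\langle\epsilon_1,\dots,\epsilon_j\rangle$. Extend the sequence of $\nu$ by $v_{i+r}=v_i+n$. A *$\nu$-matrix* is a polynomial $n\times r$ matrix $\Phi$ with columns $\phi_i\in E_{v_i}$ such that $\Phi(0)$ and $\Phi(1)$ have rank $r$.

**Lemma 3.** *$Y_\nu$ is the closure of the set of pairs $(\operatorname{im}\Phi(0),\operatorname{im}\Phi(1))$, where $\Phi$ is a $\nu$-matrix. The set $Y_\nu^\circ=Y_\nu\cap(X^\kappa_\circ)^2$ is open and dense in $Y_\nu$.*

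*Proof.* Write $d=cr+b$ with $0\le b<r$, and let $j_1<\dots<j_r$ be the positions of the ones in $w$. The conditions on the columns say the following. For each $i>b$ there is a column of degree at most $c$ with $z^c$-coefficient in $E_{j_i}$. For each $i\le b$ there is a column of degree at most $c+1$ with $z^{c+1}$-coefficient in $E_{j_i}$. So $\Phi$ is a map
$$\mathcal B=\mathcal O(-c)^{r-b}\oplus\mathcal O(-c-1)^b\longrightarrow\mathcal O^n .$$
If it is injective on all fibres, which is an open condition, it defines a point of $M$. It suffices to show that a general point of $M$ arises in this way.

Consider the subbundles $\mathcal S\subset\mathcal O^n$ with $\mathcal S\cong\mathcal B$, $\mathcal S_\infty\in X_\circ^{\bar\nu}$ and $H\cap E_{j_b}=0$. Here $H\subseteq\mathcal S_\infty$ is the fibre of the canonical subbundle $\mathcal O(-c)^{r-b}$, and $j_0=0$. These subbundles form an open subset of $M$. It is nonempty: $\mathcal B$ embeds as a subbundle of $\mathcal O^n$ because $n>r$, and $GL_n$ is transitive on the pairs $H\subseteq\mathcal S_\infty$.

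For such $\mathcal S$ we have $\mathcal S_\infty=H\oplus(\mathcal S_\infty\cap E_{j_b})$. So $\mathcal S_\infty$ has a basis $x_i\in E_{j_i}$ with $x_i\in H$ for $i>b$. Lift $x_i$ to a section of $\mathcal S(c)$ if $i>b$, and of $\mathcal S(c+1)$ if $i\le b$. The resulting map $\mathcal B\to\mathcal S$ is an isomorphism at $\infty$, hence everywhere, since the degrees agree. This is the required $\Phi$.

For general $\Phi$, each of $\operatorname{im}\Phi(0)$ and $\operatorname{im}\Phi(1)$ is spanned by general vectors of the spaces $E_{\min(v_i,n)}$. It therefore lies in the cell with sequence $\min(v_i,k+i)$, which is $X^\kappa_\circ$. ∎

For $W=(s,t]$ put $V^W=(V\cap E_t)/(V\cap E_s)$. This defines a morphism from $X^\kappa_\circ$ to $\mathrm{Gr}_W=\mathrm{Gr}(r^W,E_t/E_s)$. We apply it to both members of a pair. For a constant word, $Y$ means a point.

**Lemma 4.** *If $[n]$ is divided into windows $W_1,\dots,W_l$, then the closure of the image of $Y_\nu^\circ$ in $\prod_j\mathrm{Gr}_{W_j}^2$ is $\prod_jY_{\nu^{W_j}}$.*

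*Proof.* We first compute the image for a single window.

*The window $(1,n]$.* If $d=0$, then $Y_\nu$ is the diagonal of $X^\nu$, and the assertion is clear from echelon forms.

Let $d>0$. Then $v_1\ge2$, so the spaces $V\in X^\kappa_\circ$ do not contain $\epsilon_1$, and the target is $\mathrm{Gr}(r,n-1)^2$. If $k=1$ this is a point, and the word of $\mathsf L\nu$ is $1^r$. So let $k\ge2$.

Deleting the first coordinate maps $E_v$ onto the analogous space $E'_{\eta(v)}\subset\mathbb C[z]^{n-1}$, where $\eta(v)=v-\lceil v/n\rceil$. By Lemma 3, a dense subset of the image is parametrized by general matrices with columns $\phi_i\in E'_{\eta(v_i)}$. If $w$ begins with $0$, then $\eta(v_1),\dots,\eta(v_r)$ is the sequence of $\mathsf L\nu$, and we are done.

Suppose $w$ begins with $1$ and ends with $01^b$, where $0\le b<r$. Set $\phi_{i+r}=z\phi_i$. Choose $i>r$ with $v_i\equiv1\pmod n$, and put $x=\eta(v_i)$. Then $\eta(v_{i-j})=x-j+1$ for $1\le j\le b$.

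For $j=1,\dots,b$ in turn, subtract from $\phi_{i-j}$ a scalar multiple of the current $\phi_{i-j+1}$ so as to move it into $E'_{x-j}$. This is possible for general columns. On the original $r$ columns, each operation has the form $\phi_m\mapsto\phi_m-\alpha\phi_{m+1}$ or $\phi_r\mapsto\phi_r-\alpha z\phi_1$. It is invertible over $\mathbb C[z]$, so it preserves the images at $0$ and $1$.

The new indices are strictly increasing and periodic. Their word is obtained from $w$ by deleting the first letter and changing the last $0$ to $1$. Their degree is $d-1$, because an index $cn+1$ has become $c(n-1)$. So we have reached an $\mathsf L\nu$-matrix. Conversely, every $\mathsf L\nu$-matrix has its columns in the spaces $E'_{\eta(v_i)}$. Hence the closure of the image is $Y_{\mathsf L\nu}$.

*Other single windows.* Choose a nondegenerate symmetric form with $E_j^\perp=E_{n-j}$ for $0\le j\le n$. The isomorphism $V\mapsto V^\perp$ preserves degrees of curves. It therefore takes $Y_{(w,d)}$ to $Y_{(w^*,d)}$, where $w^*$ is $w$ reversed with $0$ and $1$ exchanged. It exchanges the windows $(1,n]$ and $(0,n-1]$, and the operations $\mathsf L$ and $\mathsf R$. This settles the window $(0,n-1]$. Iterating the two cases settles every single window.

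*The product.* By induction it suffices to show that, for the two windows $(0,b]$ and $(b,n]$, the closure of the image is a product. Let $s=\#\{i\le r:v_i\le b\}$. For $V\in X^\kappa_\circ$ we have $\dim(V\cap E_b)=\max(s,b-k)$.

If this equals $b-k$, the second Grassmannian is a point and there is nothing to prove. Otherwise, for general $\Phi$, the pair in the first window is spanned by the first $s$ columns. The pair in the second window is spanned by the other columns modulo $E_b$. These two sets of columns vary independently. ∎

Use matrix entries as coordinates on $U^2$. Given $S\subseteq[n-1]$, cut $[n]$ after each $m\notin S$ to obtain windows $W_1,\dots,W_l$. The projection $\pi_S$ of Lemma 1 is then the homomorphism taking block diagonal parts.

**Lemma 5.** *$D(\lambda,\mu,\nu)\neq\emptyset$ if and only if $\lambda,\mu\subseteq\nu$. In that case*
$$\overline{\pi_S D(\lambda,\mu,\nu)}=\prod_jD(\lambda^{W_j},\mu^{W_j},\nu^{W_j}).$$

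*Proof.* The set $UX_\lambda$ is the union of the cells $X_\circ^\rho$ with $\rho\supseteq\lambda$. By Lemma 3, $Y_\nu$ meets $UX_\lambda\times UX_\mu$ exactly when $\lambda,\mu\subseteq\kappa$. This proves the first assertion.

For $V\in X^\kappa_\circ$, regard $\operatorname{gr}V=\bigoplus_jV^{W_j}$ as a subspace of $\mathbb C^n$. It has three properties:

* $\operatorname{gr}(uV)=\pi_S(u)\operatorname{gr}V$ for $u\in U$.
* $\operatorname{gr}V$ is a limit of $V$ under a one-parameter subgroup of $T$.
* $V\in(\ker\pi_S)\operatorname{gr}V$. This follows from the first property, since $V$ is a $U$-translate of a coordinate subspace.

For block diagonal $g\in U$ it follows that
$$V\in uX_\lambda\text{ for some }u\in\pi_S^{-1}(g)\iff\operatorname{gr}V\in gX_\lambda.\tag{2}$$
The first two properties give "$\Rightarrow$", and the third gives "$\Leftarrow$".

A subspace lies in $X_\lambda$ exactly when its $i$th pivot is at least $\lambda_{r+1-i}+i$ for all $i$. Here the pivots are the positions of the first nonzero coordinates of its vectors. The pivots of a direct sum over the windows are those of its summands. As $\lambda\subseteq\kappa$, this gives
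$$X_\lambda\cap\prod_j\mathrm{Gr}_{W_j}=\prod_jX_{\lambda^{W_j}}.$$
The same statements hold for $\mu$. By (2), $\pi_S$ maps $\{u\in U^2:Y_\nu^\circ\cap u\Omega\ne\emptyset\}$ onto
$$\Bigl\{g\in\pi_S(U^2):\ \operatorname{gr}(Y_\nu^\circ)\cap g\prod_j(X_{\lambda^{W_j}}\times X_{\mu^{W_j}})\neq\emptyset\Bigr\}.$$
The first set is dense in $D(\lambda,\mu,\nu)$ by Proposition 2(c). The second is dense in the asserted product, by Lemma 4 and Proposition 2(c) applied to the block diagonal group and $M=\prod_j Y_{\nu^{W_j}}$. ∎

## 5. The codimension formula

Put $I^\vee=\{r+1-i:i\in I\}$. Replacing $I$ by the complement of $I^\vee$ transposes $\tau(I)$. By the isomorphism $\mathrm{Gr}(m,r)\cong\mathrm{Gr}(r-m,r)$, doing this to $I,J,K$ simultaneously permutes the Horn data. So (1) can be rewritten as
$$h(\lambda,\mu,\nu)=\max_{(I,J,K,e)}\bigl(\lambda_{I^\vee}+\mu_{J^\vee}-\nu_{K^\vee}-ek\bigr).\tag{3}$$
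In particular $h\ge\max(0,p)$. We use two published theorems.

**(F1)** ([AW], [B1]; see [B2, Theorem 1.1].) Let $\alpha,\alpha',\gamma$ be spectra with $\sum\alpha_i+\sum\alpha'_i=\sum\gamma_i$. There are $A,B\in\widetilde{\mathrm U}(r)$ such that $A,B,AB$ have spectra $\alpha,\alpha',\gamma$ if and only if $\alpha_I+\alpha'_J+e\ge\gamma_K$ for all Horn data.

**(F2)** ([B2, Theorem 1.2].) If $p=0$, then $C_{\lambda\mu}^\nu\ne0$ if and only if such $A,B$ exist for the spectra $\lambda/k,\mu/k,\nu/k$.

The sources state these for $\mathrm{SU}(r)$, and we have used $\widetilde{\mathrm U}(r)\cong\mathrm{SU}(r)\times\mathbb R$. The central twist $e^{2\pi id/r}$ in [B2] is absorbed by using $\nu$ in place of $\bar\nu$. Indeed, raising $d$ by one replaces $\nu$ by $(\nu_r+k+1,\nu_1+1,\dots,\nu_{r-1}+1)$, which multiplies the $\mathrm{SU}(r)$-class of $\nu/k$ by $e^{-2\pi i/r}$.

**Theorem 6.** *For all $\lambda,\mu\subseteq\Lambda$ and $\nu\in\mathcal A_{r,k}$, we have $\delta(\lambda,\mu,\nu)=h(\lambda,\mu,\nu)$.*

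This is analogous to Schofield's formula for generic Ext groups of quiver representations [S]. The special case "$\delta=0$ if and only if $h=0$" is a form of the main theorem of [B2, §2]. The proof uses composition of Schubert conditions, as in [Fu], and a Harder–Narasimhan argument, as in [B1].

### 5.1. The lower bound

We have $\delta\ge\max(0,p)$, which handles the trivial data. Let $(I,J,K,e)$ be a Horn datum with $0<m<r$. Let $\gamma\in\mathcal A_{m,r-m}$ have degree $e$ and ones in the positions $K$, and let $c_1<\dots<c_m$ be its sequence. Let $l$ be the sequence of $\lambda$. Define a triple for $\mathrm{Gr}(m,n)$ by
$$\lambda^*=\tau\bigl((l_i)_{i\in I}\bigr),\qquad\nu^*=\tau(v_{c_1},\dots,v_{c_m})\in\mathcal A_{m,n-m},$$
with $\mu^*$ defined from $\mu$ and $J$ in the same way as $\lambda^*$. We claim that
$$\widehat D(\lambda,\mu,\nu)\subseteq\widehat D(\lambda^*,\mu^*,\nu^*).$$

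Let $(g,g')$ be a general point of the left side. By Proposition 2(c) and Lemma 3, there is a $\nu$-matrix $\Phi$ with $\operatorname{im}\Phi(0)\in gX_\lambda$ and $\operatorname{im}\Phi(1)\in g'X_\mu$.

Choose a basis $x_1,\dots,x_r$ of $\mathbb C^r$ with $\Phi(0)x_i\in g\langle\epsilon_{l_i},\dots,\epsilon_n\rangle$. It defines a translate of $X_{\tau(I)}\subseteq\mathrm{Gr}(m,r)$ that $\Phi(0)$ maps into $gX_{\lambda^*}$. Likewise $\Phi(1)$ maps a translate of $X_{\tau(J)}$ into $g'X_{\mu^*}$.

Since $(I,J,K,e)$ is a Horn datum, Proposition 2(b) gives $\delta(\tau(I),\tau(J),\gamma)=0$. So $Y_\gamma$ meets every translate of $X_{\tau(I)}\times X_{\tau(J)}$. Moreover, $\Phi:\mathbb C[z]^r\to\mathbb C[z]^n$ maps $E_c$ into $E_{v_c}$ for every $c$, so it takes $\gamma$-matrices to $\nu^*$-matrices. By Lemma 3, $(\Phi(0),\Phi(1))$ maps $Y_\gamma$ into $Y_{\nu^*}$. This proves the claim.

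Now $|\lambda^*|=\lambda_{I^\vee}+|\tau(I)|$, and similarly for $\mu^*$. Also $|\nu^*|=\nu_{K^\vee}+ek+|\gamma|$ and $|\gamma|=|\tau(I)|+|\tau(J)|$. By the claim and Proposition 2(a),
$$\delta(\lambda,\mu,\nu)\ge|\lambda^*|+|\mu^*|-|\nu^*|=\lambda_{I^\vee}+\mu_{J^\vee}-\nu_{K^\vee}-ek.$$
Hence $\delta\ge h$.

### 5.2. A supermodular function

Choose three complete flags in $\mathbb C^r$. For $j\ge1$ let $F_j^\lambda,F_j^\mu,F_j^\nu$ be their respective members of dimensions $\lambda'_j,\ \mu'_j,\ r-\nu'_j$, where primes denote column lengths. The first two chains decrease and the third increases. For a subbundle $\mathcal T\subseteq\mathcal O^r$ on $\mathbb P^1$, put
$$\theta(\mathcal T)=k\deg\mathcal T+\sum_{j=1}^k\dim(\mathcal T_0\cap F^\lambda_j)+\sum_{j=1}^k\dim(\mathcal T_1\cap F^\mu_j)-\sum_{j\ge1}\dim\frac{\mathcal T_\infty}{\mathcal T_\infty\cap F^\nu_j}.$$
Then $\theta(0)=0$ and $\theta(\mathcal O^r)=p$. Since $\deg\mathcal T\le0$, the function $\theta$ attains a maximum, and every maximizer has degree at least $-2r$.

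Let $\mathcal E_j\subseteq\mathcal O^r$ be the sheaf of sections whose values at $0,1,\infty$ lie in $F_j^\lambda,F_j^\mu,F^\nu_{\nu_r+j}$. Since $\nu_1\le\nu_r+k$,
$$\theta(\mathcal T)=(2k-\nu_r)\operatorname{rk}\mathcal T+\sum_{j=1}^k\deg(\mathcal T\cap\mathcal E_j).$$
Let $\mathcal T\vee\mathcal T'$ be the saturation of $\mathcal T+\mathcal T'$. The sum $(\mathcal T\cap\mathcal E_j)+(\mathcal T'\cap\mathcal E_j)$ is a subsheaf of full rank in $(\mathcal T\vee\mathcal T')\cap\mathcal E_j$. Therefore
$$\theta(\mathcal T\cap\mathcal T')+\theta(\mathcal T\vee\mathcal T')\ge\theta(\mathcal T)+\theta(\mathcal T').$$
So there is a smallest maximizer $\mathcal T^-$ and a largest maximizer $\mathcal T^+$.

By Kleiman transversality there is a dense open set $\mathcal U$ of triples of flags with the following property. Fix a rank, a degree at least $-2r$, and three Schubert cells. Then the subbundles of that rank and degree whose fibres at $0,1,\infty$ lie in those cells form a set that is empty or of the expected dimension. If the expected dimension is zero, its cardinality is the Gromov–Witten invariant. Call the three chains *generic* if they come from flags in $\mathcal U$.

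**Lemma 7.** *For generic chains, $\max\theta=h(\lambda,\mu,\nu)$.*

*Proof.* Suppose $\deg\mathcal T=-e$, and the intersections of $\mathcal T_0,\mathcal T_1,\mathcal T_\infty$ with the three flags jump at the positions $I^\vee,J^\vee,K$. Then
$$\theta(\mathcal T)=\lambda_{I^\vee}+\mu_{J^\vee}-\nu_{K^\vee}-ek.$$
The closures of these three cells have classes $\sigma_{\tau(I)}$, $\sigma_{\tau(J)}$ and the Poincaré dual of $\sigma_{\tau(K)}$. So every Horn datum is realized by a subbundle, and $\max\theta\ge h$.

Any subbundle with the same rank, degree and jumps as $\mathcal T^-$ is a maximizer, and hence equals $\mathcal T^-$. So the corresponding expected dimension is zero and the invariant is $1$. Thus $\mathcal T^-$ realizes a Horn datum, and $\max\theta\le h$. ∎

For generic chains, the refinements to complete flags that lie in $\mathcal U$ are dense among all refinements. So the chains stay generic when one member is replaced by a general subspace or superspace, of dimension differing by one, that lies between its neighbours.

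**Lemma 8.**

*(a) If $h>0$, one can remove a box from $\lambda$ or from $\mu$ so that $h$ drops by one.*

*(b) If $h=0$, there are $\lambda\subseteq\lambda^+\subseteq\Lambda$, $\mu\subseteq\mu^+\subseteq\Lambda$ and $\nu^-\subseteq\nu$ in $\mathcal A_{r,k}$ such that $(\lambda^+,\mu^+,\nu^-)$ has $h=p=0$.*

*Proof.* Take generic chains.

(a) We have $\theta(\mathcal T^-)>0$, so one of the first two sums in its definition is positive. Say it is the first. Take the largest $j$ with $\mathcal T^-_0\cap F_j^\lambda\ne0$. Replace $F_j^\lambda$ by a general hyperplane in it that contains $F_{j+1}^\lambda$. This removes a box from $\lambda$, and the hyperplane does not contain $\mathcal T^-_0\cap F_j^\lambda$.

Every value of $\theta$ drops by $0$ or $1$. It drops by $1$ on every maximizer, since each contains $\mathcal T^-$. Apply Lemma 7.

(b) Since $h=0$ forces $p\le0$, it suffices to show the following: if $p<0$, we can enlarge $\lambda$ or $\mu$, or shrink $\nu$, while keeping $h=0$. Put $\mathcal T=\mathcal T^+$.

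Suppose $\mathcal T_0+F_j^\lambda\neq\mathbb C^r$ for some $j\le k$. Take the smallest such $j$, and enlarge $F_j^\lambda$ by a general vector of $F_{j-1}^\lambda$, where $F_0^\lambda=\mathbb C^r$. This adds a box to $\lambda$ inside $\Lambda$. The new vector is not in $\mathcal T_0+F_j^\lambda$, so $\theta$ is unchanged on subbundles of $\mathcal T$. On all other subbundles $\theta$ was at most $-1$ and rises by at most $1$. Hence $h$ remains $0$. The same argument applies to $\mu$.

Suppose $\mathcal T_\infty+F_j^\nu\ne\mathbb C^r$ for some $j>\nu_r$. Take the largest such $j$, and enlarge $F_j^\nu$ by a general vector of $F_{j+1}^\nu$. This removes a box from $\nu$ outside row $r$, so the result lies in $\mathcal A_{r,k}$. As before, $h$ remains $0$.

If none of these cases occurs, the definition of $\theta$ gives
$$0>p=\theta(\mathcal O^r)-\theta(\mathcal T)=-k\deg\mathcal T+(r-\operatorname{rk}\mathcal T)(2k-\nu_r).$$
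So $\nu_r>2k$. Replace $\nu$ by $(2k,\dots,2k)$. Then $h=0$ by (3), because $\lambda_i,\mu_i\le k$. ∎

### 5.3. The upper bound

We prove $\delta\le h$ by induction on $h$.

If $h=0$, take the triple of Lemma 8(b). Its structure constant is nonzero by (1), (F1) and (F2). So $\widehat D(\lambda^+,\mu^+,\nu^-)=G^2$ by Proposition 2(b). We have $X_{\lambda^+}\subseteq X_\lambda$ and $X_{\mu^+}\subseteq X_\mu$, and Lemma 3 gives $Y_{\nu^-}\subseteq Y_\nu$. Hence $\widehat D(\lambda,\mu,\nu)=G^2$, and $\delta=0$.

If $h>0$, apply Lemma 8(a). Say it replaces $\lambda$ by $\lambda^-$. Removing a box exchanges two adjacent letters of the word. So $X_{\lambda^-}=QX_\lambda$ for a minimal parabolic subgroup $Q\supset B^-$, and
$$\widehat D(\lambda^-,\mu,\nu)=\widehat D(\lambda,\mu,\nu)\cdot(Q\times1).$$
The variety $\widehat D(\lambda,\mu,\nu)$ is stable under right multiplication by $B^-\times1$, and $\dim Q/B^-=1$. So the dimension grows by at most one, and
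$$\delta(\lambda,\mu,\nu)\le\delta(\lambda^-,\mu,\nu)+1\le h.$$
This proves Theorem 6. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** By Proposition 2(b), Lemma 5 and Theorem 6, $C_{\lambda\mu}^\nu\ne0$ if and only if $\lambda,\mu\subseteq\nu$ and $h=p$. By formula (1), $h=p$ is condition 2. These conditions are homogeneous in $(\lambda,\mu,\nu,k)$, which gives saturation.

*Condition 2 implies condition 3.* Apply Lemma 8(a) $p$ times. Each application lowers both $h$ and $p$ by one, so we reach $\lambda^-\subseteq\lambda$ and $\mu^-\subseteq\mu$ with $h=p=0$. By (F1) there are $A_0,B_0$ and $C=A_0B_0$ with spectra $\lambda^-/k,\mu^-/k,\nu/k$.

Raising eigenvalues in fixed eigenbases gives $A=A_0\operatorname{Exp}H$ and $B=B_0\operatorname{Exp}H'$ with spectra $\lambda/k$ and $\mu/k$, where $H,H'$ are positive semidefinite. Then
$$AB=C\cdot\bigl(B_0^{-1}(\operatorname{Exp}H)B_0\bigr)\cdot\operatorname{Exp}H'\ \ge\ C .$$

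*Condition 3 implies condition 2.* We first check that the spectrum is monotone for $\ge$. Consider a path $x\mapsto C\operatorname{Exp}(xH)$ with $H$ positive semidefinite. By analytic perturbation theory for normal matrices [Ka, Chapter II], the eigenvalues $e^{2\pi i\alpha_j(x)}$ and unit eigenvectors $\xi_j(x)$ can be chosen analytically. Differentiation gives $d\alpha_j/dx=\langle H\xi_j,\xi_j\rangle\ge0$.

The spectrum is a continuously varying block of $r$ consecutive terms of the ordered multiset $\{\alpha_j(x)+l:j\in[r],\ l\in\mathbb Z\}$. So each of its entries is nondecreasing in $x$.

Hence the spectrum $\gamma$ of $AB$ satisfies $\gamma_i\ge\nu_i/k$ for all $i$. By (F1), $\lambda_I+\mu_J+ek\ge k\gamma_K\ge\nu_K$. ∎

**Proof of Theorem B.** The window $(0,n]$ gives the inequality $|a|\ge h$. So if $h>p$, the system has no solution, and $C_{\lambda\mu}^\nu=0$.

If $h=p$, then $C_{\lambda\mu}^\nu$ is a positive multiple of $[D]_T$. By Lemma 1, $\beta^a$ occurs exactly when $|a|=p$ and $a(S)\ge c(S)$ for all $S\subseteq[n-1]$. Let $W_j=(s_j,t_j]$ be the windows determined by $S$. Lemma 5, Proposition 2(a) and Theorem 6 give
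$$c(S)=\sum_jh^{W_j},\qquad\text{while}\qquad a(S)=\sum_j\ \sum_{s_j<m<t_j}a_m.$$
So the window inequalities imply all the inequalities $a(S)\ge c(S)$. Conversely, the inequality for $(s,t]$ is the case $S=\{s+1,\dots,t-1\}$, since singleton windows contribute zero. ∎

**Proof of Corollary C.** We may assume $\lambda,\mu\subseteq\nu$, as otherwise both polynomials vanish.

*Saturation.* The degree conditions on the two sides are equivalent. The window $(\psi(s),\psi(t)]$ of the stretched triple carries $N$ times the triple of $(s,t]$, in a rectangle $N$ times as wide. For the stretched monomial, its inequality is therefore $N$ times the inequality of $(s,t]$.

Any other window lies in a smallest window of this form, which has the same indices $\psi(m)$ in its interior. The two inequalities then have the same left side. The function $c(S)$ is increasing in $S$, so $h^W$ is increasing in $W$. Hence the inequality of the larger window implies that of the smaller, and Theorem B gives the equivalence.

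*The algorithm.* By Theorem B it suffices to compute $O(n^2)$ values of $h$, each with $d=0$. Let $\mathcal H$ be the real cone generated by the triples $(x,y,z)$ of partitions with at most $r$ parts whose ordinary Littlewood–Richardson coefficient is nonzero. We claim that
$$h(\lambda,\mu,\nu)=\min\Bigl\{\sum_i(\lambda_i-x_i)_++\sum_i(\mu_i-y_i)_+\ :\ (x,y,z)\in\mathcal H,\ z_i\le\nu_i\text{ for all }i\Bigr\}.$$

Applying Lemma 8(a) $h$ times and then Lemma 8(b) gives a triple that is feasible by (F1) and (F2). Its value is at most $h$.

Conversely, a rational feasible point has a multiple $N(x,y,z)$ with nonzero ordinary coefficient on $\mathrm{Gr}(r,r+Nk)$. That multiple has $h=p=0$, so $x_{I^\vee}+y_{J^\vee}\le z_{K^\vee}+ek$ for all Horn data. By (3), the value of the point is at least $h(\lambda,\mu,\nu)$. The minimum is attained at a rational point, so the claim follows.

By the hive model [KT], $\mathcal H$ is a linear projection of a cone defined by $O(r^2)$ inequalities with coefficients $0,\pm1$ in $O(r^2)$ variables. So $h$ is the value of a linear program of polynomial size. ∎
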